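\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{Large}
\centerline{\bf Pairs of quadratic forms:}
\centerline{\bf no Oppenheim theorem in four variables}
\end{Large}
\vskip+1.0cm

\begin{small}
\centerline{\bf Abstract.}
Let $Q_1,Q_2$ be linearly independent real quadratic forms in four variables whose zero cones meet transversally. We find a set of $g\in\GL_4(\R)$ of full Hausdorff dimension for which every non-zero combination of $Q_1(gx)$ and $Q_2(gx)$ is irrational, while the joint values at non-zero integer points are nowhere dense and stay away from the origin. So the analogue of the Oppenheim conjecture for pairs fails in four variables, in every non-singular real equivalence class. We also treat $t$ forms in $d\ge 2t$ variables.
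\end{small}
\vskip+1.0cm

\section{Introduction}

We write $|\cdot|$ for the Euclidean norm. A quadratic form is {\it irrational} if it is not a multiple of a form with rational coefficients. The Oppenheim conjecture was proved in \cite{Ma}.
\vskip+0.3cm
{\bf Theorem A.} (G.A. Margulis)\,\,{\it Let $Q$ be a non-degenerate indefinite irrational quadratic form in $d\ge3$ variables. Then $\inf_{x\in\Z^d\setminus\{0\}}|Q(x)|=0$.}
\vskip+0.3cm

A. Gorodnik conjectured that Theorem A has an analogue for systems of quadratic forms (see \cite[Conjecture 13]{Go}). For a pair $Q_1,Q_2$ it is natural to impose the hypotheses of Theorem A on the whole pencil:
\begin{equation}\label{hyp}
\text{for all }(\alpha_1,\alpha_2)\ne(0,0),\ \ \alpha_1Q_1+\alpha_2Q_2\text{ is indefinite, irrational, of rank}\ge3 .
\end{equation}
The question is whether then
\begin{equation}\label{opp}
\inf_{x\in\Z^d\setminus\{0\}}\max(|Q_1(x)|,|Q_2(x)|)=0 .
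\end{equation}
Every pencil of ternary forms contains a degenerate form, so the first case is $d=4$. We show that in this case the answer is negative, and that no genericity condition on the real pencil can change it. We do not decide the question for $d\ge5$.

Call a system of forms {\it non-singular} if their gradients are linearly independent at every common real zero other than the origin.
\vskip+0.3cm
{\bf Theorem 1.}\,\,{\it Let $Q_1,Q_2$ be a non-singular pair of linearly independent real quadratic forms in four variables. Consider the matrices $g\in\GL_4(\R)$ such that}

1.\,\, $\inf_{x\in\Z^4\setminus\{0\}}\max(|Q_1(gx)|,|Q_2(gx)|)>0$;

2.\,\, {\it the set $\{(Q_1(gx),Q_2(gx)):x\in\Z^4\}$ is nowhere dense in $\R^2$;}

3.\,\, {\it every non-zero linear combination of $Q_1(gx)$ and $Q_2(gx)$ is irrational.}

\noindent{\it In every non-empty open subset of $\GL_4(\R)$ these matrices form a set of Hausdorff dimension $16$.}
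\vskip+0.3cm

For example, the pair
\begin{equation}\label{example}
Q_1=x_1^2+x_2^2-x_3^2-x_4^2,\qquad Q_2=x_1^2-x_2^2+2x_3^2-2x_4^2
\end{equation}
is non-singular, and its non-zero combinations have trace zero and rank at least $3$. Theorem~1 turns it into pairs which satisfy (\ref{hyp}) but not (\ref{opp}).

We deduce Theorem 1 from a statement about homogeneous maps.
\vskip+0.3cm
{\bf Theorem 2.}\,\,{\it Let $t\ge2$, $d\ge2t$ and $\lambda=d/t$. Let $G:\R^d\setminus\{0\}\to\R^t$ be a smooth map with $G(ru)=|r|^\lambda G(u)$ for real $r\neq0$, whose differential has rank $t$ at every zero of $G$. Let $B\subset\R^t$ be countable. Then the set
$$
\cG=\bigl\{g\in\GL_d(\R):\ \overline{G(g\Z^d\setminus\{0\})}\cap B=\varnothing\bigr\}
$$
has Hausdorff dimension $d^2$ in every non-empty open subset of $\GL_d(\R)$.}
\vskip+0.3cm
{\bf Corollary.}\,\,{\it For every non-singular system of $t\ge2$ quadratic forms in $d\ge2t$ variables, the matrices $g$ with
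$$
\inf_{x\in\Z^d\setminus\{0\}}|x|^{d/t-2}\max_{1\le i\le t}|Q_i(gx)|>0
$$
form a set of Hausdorff dimension $d^2$.}
\vskip+0.3cm

If $G$ has a zero, then each region $|G|<\varepsilon$ has infinite volume. So for $0\in B$ the set $\cG$ has measure zero, by a theorem of W.M. Schmidt \cite{S60}.

Two earlier results should be compared with ours. The first one \cite{Mu} gives a positive answer when the rank is large.
\vskip+0.3cm
{\bf Theorem B.} (W. M\"uller)\,\,{\it Suppose that quadratic forms $Q_1,\dots,Q_t$ have a non-singular common real zero, and that all their non-trivial combinations are irrational and have rank greater than $8t$. Then $\inf_{x\in\Z^d\setminus\{0\}}\max_i|Q_i(x)|=0$.}
\vskip+0.3cm
The second one is contained in \cite[Corollary 3]{Go}.
\vskip+0.3cm
{\bf Theorem C.} (A. Gorodnik)\,\,{\it Let $Q_1,\dots,Q_t$ be non-degenerate indefinite forms in $d\ge3$ variables. Suppose that their zero cones have a common tangent hyperplane at a common non-zero point, and that some combination of the forms is semidefinite of rank $d-1$. Then the matrices $g$ with $\inf_{x\in\Z^d\setminus\{0\}}\max_i|Q_i(gx)|>0$ form a set of Hausdorff dimension $d^2$.}
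\vskip+0.3cm

The pairs in Theorem C violate (\ref{hyp}). Its proof uses the bounded orbits of diagonal flows found by Kleinbock and Margulis \cite{KM}. Such orbits also give property 1 of Theorem 1 for the special pair $Q_1+iQ_2=z_1z_2$ on $\mathbb{C}^2$, which is preserved by a diagonal flow. A general pair, such as (\ref{example}), has only finitely many automorphisms, and that argument does not apply.

Our proof uses the removal scheme of Peres and Schlag \cite{PS}. Applied directly, this scheme loses a power of $\log|x|$. We avoid the loss with a second moment estimate which can be renewed inside smaller and smaller cubes. In this estimate almost parallel pairs of vectors are separated from transversal ones, as in C\'ordoba's $L^2$ argument \cite{Co} and in the high--low method of Guth, Solomon and Wang \cite{GSW}.

\section{The construction}

Let $G$ be as in Theorem 2. Fix a closed cube $I_0$ in the space of $d\times d$ matrices with $3I_0\subset\GL_d(\R)$. Here $rI$ is the cube $I$ dilated by the factor $r$ about its centre. Constants in $\ll$ and $O(\cdot)$ depend only on $G$, $I_0$ and the two cut-off functions chosen below.

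Divide $I_0$ into $2^{d^2s}$ equal closed cubes, called the cubes of {\it level} $s$. For each such cube $I$ let $w_I$ be a smooth function with values in $[0,1]$, equal to $1$ on $2I$ and supported in $3I$. We obtain all the $w_I$ from one function by translations and dilations. Put
$$
\av{f}{I}=\frac1{\vol I}\int f(g)w_I(g)\,dg .
$$
Let $I'$ run over the subcubes of $I$ of a given higher level. Then $\sum_{I'}w_{I'}\ll w_I$. So for $f\ge0$ and $\theta>0$
\begin{equation}\label{markov}
\text{the proportion of cubes $I'$ with }\av{f}{I'}>\theta\text{ is }\ll\theta^{-1}\av{f}{I}.
\end{equation}

For $n\ge0$ let $\cX_n$ consist of the primitive vectors $x\in\Z^d$ with $2^n\le|x|^\lambda<2^{n+1}$, one from each pair $\pm x$. We have $\#\cX_n\ll2^{tn}$. By homogeneity there is a positive integer $c$ such that
\begin{equation}\label{lip}
|G(gx)-G(g'x)|\le(2^c-1)2^{n-s}
\end{equation}
whenever $x\in\cX_n$, the cube $I$ has level $s$, and $g,g'\in3I$. For $s\le n$ we call $L=n-s$ the {\it depth} of $I$ with respect to $n$. Put
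$$
\beta=\frac1{4d},\qquad L^*=\lceil(1-1/\lambda)L\rceil,\qquad\delta_L=2^{-\lfloor2\beta L\rfloor}.
$$
Since $\lambda\ge2$, we have $L/2\le L^*\le L$.

Let $\varphi(x,y)=|x\wedge y|/(|x||y|)$. This is a metric on the set of lines through the origin. For each $i\ge0$ fix a maximal $2^{-i}$-separated set of lines. Every line $\omega$ in it defines a {\it cap of order} $i$,
$$
S=\{x\in\cX_n:\ \varphi(x,\omega)\le2^{1-i}\}.
$$
A cap of order $0$ is the whole of $\cX_n$. Each $x$ lies in $O(1)$ caps of order $i$, and two vectors with $\varphi(x,y)\le2^{-i}$ lie in a common cap of order $i$. Let $\cS_L$ be the family of all caps of order at most $2\beta L$, indexed by the pairs $(i,\omega)$. Then
\begin{equation}\label{caps}
\#\cS_L\ll2^{2\beta(d-1)L}\le2^{L/2}.
\end{equation}

Fix a smooth function $\psi:\R^t\to[0,1]$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. The functions $\psi_j(z)=2^{-tj}\psi(2^{-j}z)$ all have the same integral. For a given $n$ we define the following functions of $g\in 3I_0$:
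$$
u_{x,j}(g)=\psi_j(G(gx)),\qquad f_{S,j}=\sum_{x\in S}u_{x,j},\qquad
P_{j,L}=\sum_{\substack{x,y\in\cX_n,\ x\ne y\\ \varphi(x,y)\le\delta_L}}u_{x,j}u_{y,j}.
$$

Let $I$ have depth $L$ with respect to $n$. A vector $x\in\cX_n$ is {\it active} for $I$ if $|G(gx)|\le2^L$ for some $g\in3I$. Given $K\ge1$, we call $I$ {\it $n$-regular} if the following three conditions hold.

\vskip+0.2cm
{\rm (i)}\,\, At most $K2^{tL}$ vectors are active for $I$.

\vskip+0.2cm
{\rm (ii)}\,\, $\displaystyle\sum_{S\in\cS_L}\av{(f_{S,L^*}-f_{S,n^*})^2}{I}\le K2^{-\beta L}$.

{\rm (iii)}\,\, $\displaystyle\sum_{j=0}^{L^*}\av{P_{j,L}}{I}\le K2^{-\beta L}$.

\vskip+0.2cm
Only (i) is used in the proof of Theorem 2. The other two conditions allow it to pass to smaller cubes.
\vskip+0.3cm
{\bf Fundamental Lemma.}\,\,{\it There are constants $K$ and $k_0$ with the following properties.

{\rm (a)}\,\, The cube $I_0$ is $n$-regular for every $n\ge k_0$.

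{\rm (b)}\,\, Let $I$ be an $n$-regular cube of depth $L$, and let $k=\lfloor\beta L\rfloor\ge k_0$. Then among the subcubes of $I$ of depth $k$, the proportion which are not $n$-regular is $\ll k2^{-\beta k}$.}
\vskip+0.3cm

This is proved in Section 6, with the help of the estimates in Sections 3 and 4.

\section{Transversal vectors}

Choose $A\ge1$ such that $A^{-1}|x|\le|gx|\le A|x|$ for all $g\in3I_0$ and $x\in\R^d$. Put
$$
U=\{u\in\R^d:\ (2A)^{-1}\le|u|\le3A\}.
$$
By compactness there is $c_0\in(0,1)$ such that the differential of $G$ has rank $t$ on the set $U_0=\{u\in U:|G(u)|\le2c_0\}$.
\vskip+0.3cm
{\bf Lemma 1.}\,\,{\it Let $X\ge1$ and $0<r\le1$. Let $h\ll(rX)^{-d}$ be a measurable function on $\R^d$ which vanishes outside the intersection of $XU$ with a ball of radius $O(rX)$. Then on the ball $|z|\le c_0X^\lambda$ the image of the measure $h(u)\,du$ under $G$ has a density
$$
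p(z)\ll(rX^\lambda)^{-t}.
$$
If moreover $h$ is smooth and $\nabla h\ll(rX)^{-d-1}$, then $\nabla p\ll(rX^\lambda)^{-t-1}$ on this ball.}
\vskip+0.3cm
Proof.

By homogeneity we may take $X=1$. Cover $U_0$ by finitely many charts with coordinates $(z,u')$, where $z=G(u)$ and $u'$ consists of $d-t$ of the coordinates of $u$. Take smooth functions $\chi_i$, compactly supported in these charts, with sum $1$ on $U_0$. Let $\Delta_i$ be the absolute value of the Jacobian of $(z,u')\mapsto u$. For $|z|<2c_0$ we have
$$
p(z)=\sum_i\int(h\chi_i\Delta_i)(z,u')\,du'.
$$
In each integral $u'$ is confined to a ball of volume $O(r^{d-t})$. The integrand is $O(r^{-d})$, and in the smooth case its gradient is $O(r^{-d-1})$. Both bounds follow. $\Box$
\vskip+0.3cm

{\bf Lemma 2.}\,\,{\it Let $I$ have depth $L$ with respect to $n$. Let $a,b$ be bounded measurable functions on $\R^t$ supported in the ball $|z|\le c_02^n$. For $x\in\cX_n$ one has
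\begin{equation}\label{one}
\av{|a(G(gx))|}{I}\ll2^{-tL}\|a\|_1 .
\end{equation}
For distinct $x,y\in\cX_n$ and $\varphi=\varphi(x,y)$ one has
\begin{equation}\label{two}
\av{a(G(gx))\,b(G(gy))}{I}\ll2^{-2tL}\varphi^{-t}\|a\|_1\|b\|_1 .
\end{equation}
If in addition $\int b=0$ and $b$ is supported in the ball $|z|\le\rho$, then
\begin{equation}\label{three}
\av{a(G(gx))\,b(G(gy))}{I}\ll\rho\,2^{-(2t+1)L}\varphi^{-t-1}\|a\|_1\|b\|_1 .
\end{equation}}

Proof.

Put $s=n-L$ and $X=2^{n/\lambda}$. Choose an orthonormal basis $e_1,\dots,e_d$ with $x=|x|e_1$, and use the vectors $g_i=ge_i$ as coordinates of $g$. This change of coordinates is orthogonal. For $g\in3I$ the vector $g_1$ lies in a set $E$ of diameter $O(2^{-s})$, and $|x|E\subset XU$. We apply Lemma 1, with $r=2^{-s}$, to a multiple of the indicator function of $|x|E$ and get
\begin{equation}\label{outer}
2^{sd}\int_E|a(G(|x|g_1))|\,dg_1\ll2^{-tL}\|a\|_1 .
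\end{equation}
The integral of $w_I/\vol I$ over $g_2,\dots,g_d$ is $O(2^{sd})$, so (\ref{one}) follows.

Distinct vectors of $\cX_n$ are not parallel. So $\varphi>0$, and we may choose $e_2$ so that $y=|y|(\pm\sqrt{1-\varphi^2}\,e_1+\varphi e_2)$. Fix $g_1\in E$ and integrate $w_I/\vol I$ over $g_3,\dots,g_d$. The result is a smooth function of $g_2$ supported in a ball of radius $O(2^{-s})$. It is $O(2^{2sd})$, and its gradient is $O(2^{2sd+s})$. Now pass from $g_2$ to the variable $u=gy$. We obtain a measure $2^{sd}h(u)\,du$, where $h$ satisfies all the conditions of Lemma 1 with $r=\varphi2^{-s}$. Here $rX^\lambda=\varphi2^L$, so
$$
\int b(G(u))h(u)\,du=\int b(z)p(z)\,dz\ll(\varphi2^L)^{-t}\|b\|_1 .
$$
If $\int b=0$, we may replace $p(z)$ by $p(z)-p(0)$, and the bound becomes $\rho(\varphi2^L)^{-t-1}\|b\|_1$. Integration over $g_1$ by means of (\ref{outer}) gives (\ref{two}) and (\ref{three}). $\Box$

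\section{Almost parallel vectors}

In this section $X=2^{n/\lambda}$. Thus $X^d=2^{tn}$, and $X\le|x|\le2X$ for $x\in\cX_n$.
\vskip+0.3cm
{\bf Lemma 3.}\,\,{\it For $0<\delta\le1$ one has
$$
\sum_{\substack{x,y\in\cX_n,\ x\ne y\\ \varphi(x,y)\le\delta}}\varphi(x,y)^{-t}\ll2^{2tn}\delta .
$$}

Proof.

First we count the pairs in the sum. Each of them satisfies $0<|x\wedge y|\le D$, where $D=4\delta X^2$. So the lattice $\Gamma=\Z^d\cap{\rm span}(x,y)$ has determinant $\Delta\in[1,D]$.

Fix such a lattice $\Gamma$. It has two independent vectors of length at most $2X$, and hence $O(X^2/\Delta)$ vectors of length at most $2X$. Given $x$, the vector $y$ lies on one of at most $2D/\Delta$ lines parallel to $x$. As $x$ is primitive, each of these lines contains $O(1)$ integer points of length at most $2X$. So $\Gamma$ contributes $O(X^2D/\Delta^2)$ pairs.

By a theorem of Schmidt \cite{S68}, the number of primitive two-dimensional sublattices of $\Z^d$ with determinant at most $T$ is $O(T^d)$. Summing over dyadic ranges of $\Delta$, we find that the number of pairs is
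$$
\ll X^2D^{d-1}\ll2^{2tn}\delta^{d-1}.
$$
Now split the sum into dyadic ranges of $\varphi$. Since $d-1-t\ge1$, the sum is $\ll2^{2tn}\delta^{d-1-t}\le2^{2tn}\delta$. $\Box$
\vskip+0.3cm

{\bf Lemma 4.}\,\,{\it Let $n$ be large and $0\le i\le2\beta n$. Then everywhere on $3I_0$
$$
f_{\cX_n,n^*}\ll1,\qquad\sum_{S\text{ of order }i}f_{S,n^*}^2\ll2^{-i}.
$$}

Proof.

Let $S$ be a cap of order $i$, and put $r=2^{-i}$. Note that $r\ge X^{-1}$ and $2^{n^*}\asymp2^n/X$. Fix $g\in3I_0$. Around each $x\in S$ with $u_{x,n^*}(g)\ne0$ take the unit cube. The images of these cubes under $g$ have disjoint interiors and volume $\asymp1$. They lie in $XU$, and on them $|G|\ll2^{n^*}$. For large $n$ the last bound is below $c_02^n$.

These images are within distance $O(rX)$ of a line, so they are covered by $O(1/r)$ balls of radius $rX$. By Lemma 1, the volume which they occupy in one ball is $\ll(rX)^d(r2^n)^{-t}2^{tn^*}=r^{d-t}2^{tn^*}$. Hence
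$$
f_{S,n^*}(g)\ll r^{d-t-1}\le2^{-i}.
$$
The case $i=0$ is the first assertion. The second one follows because $\sum_Sf_{S,n^*}\ll f_{\cX_n,n^*}\ll1$, where the sum is over the caps of order $i$. $\Box$

\section{Proofs of Theorems 1 and 2}

We begin with Theorem 2. Every non-empty open subset of $\GL_d(\R)$ contains a cube $I_0$ as in Section 2. Assume that $\dim(\cG\cap I_0)<d^2$.

We may suppose that $0\in B$. Repeating $0$ if necessary, we list the points of $B$ as $b_1,b_2,\dots$ with $|b_i|\le i$. For integers $e\ge1$ put
$$
B_e=\{m^{-\lambda}b_i:\ i,m\in\Z,\ 1\le i\le e,\ 1\le m\le2^{e/\lambda}\}.
$$
This set has at most $e2^{e/2}$ points, and their norms are at most $e$.

For $z\in\Z^d\setminus\{0\}$ the set $\{g:G(gz)=b_i\}$ has dimension at most $d^2-1$. For $b_i=0$ this follows from the rank condition. For $b_i\ne0$ the set lies in $\{g:|G(gz)|=|b_i|\}$, which is a smooth hypersurface by homogeneity. Let $Z$ be the part of $I_0$ covered by $\cG$ and these countably many sets. Choose $\sigma$ with $\dim Z<\sigma<d^2$. We shall reach a contradiction by finding a point of $\cG$ in $I_0\setminus Z$.

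Put $\kappa=\min(\beta/2,\,d^2-\sigma)$, and choose $\varepsilon\in(0,1)$ with
\begin{equation}\label{eps}
(1-\varepsilon)^{-5d}\le2^{\kappa/2}.
\end{equation}
Let $J$ be a large integer, to be fixed below. In particular we require $J\ge\max(k_0,4)$ and $2^{c-J}\le c_0/2$. Since $\dim Z<\sigma$, there is a cover $\mathcal C$ of $Z$ by cubes of levels at least $J$, with at most $2^{\sigma s}$ cubes of each level $s$.

The {\it checkpoints} of an integer $n$ are the numbers $L_0=n$, $L_{i+1}=\lfloor\beta L_i\rfloor$. We define sets $I_0=A_0\supset A_1\supset\cdots$, where $A_s$ is a union of cubes of level $s$. To get $A_s$, divide the cubes of $A_{s-1}$ into cubes of level $s$ and discard the following ones.

\vskip+0.2cm
1) For each $k\ge J$ which is a checkpoint of $n=s+k$, the cubes which are not $n$-regular.

2) For each $e$ with $J\le e\le s$, and $n=s-e$, the cubes containing a point $g$ such that
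\begin{equation}\label{hit}
|G(gx)-b|\le2^{-e}\quad\text{for some }x\in\cX_n\text{ and some }b\in B_e\text{ with }|b|\le c_02^{n-1}.
\end{equation}

3) If $s\ge J$, the cubes which meet a cube of level $s$ from $\mathcal C$.
\vskip+0.2cm

\noindent By rule 1) and part (a) of the Fundamental Lemma,
\begin{equation}\label{reg}
\text{if $L\ge J$ is a checkpoint of $n$, then all cubes of $A_{n-L}$ are $n$-regular.}
\end{equation}

Give the families in rules 1), 2), 3) the indices $\nu=k$, $\nu=e$, $\nu=s$ respectively. At step $s$ there are at most three families with a given index $\nu\ge J$. We claim that for each family there is an integer $s'$ such that the union $E$ of its cubes satisfies
\begin{equation}\label{claim}
\vol E\ll2^{-\kappa\nu}\vol A_{s'},\qquad 0\le s'<s,\qquad s-s'\le5d\nu .
\end{equation}
The constant here does not depend on $J$.

In case 1) let $L$ be the checkpoint of $n$ which precedes $k$, and put $s'=n-L$. Then $s-s'=L-k<4d(k+1)\le5dk$. The bound for the volume follows from (\ref{reg}) and part (b) of the Fundamental Lemma.

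In case 2) let $L$ be the least checkpoint of $n$ with $L\ge e$ if $n\ge e$, and let $L=n$ otherwise. Put $s'=n-L$. We have $L<4de$, so $s-s'=L+e\le5de$. Let $I$ be a cube of $A_{s'}$. If a subcube of $I$ is discarded because of $x$ and $b$, then by (\ref{lip}) the inequality
\begin{equation}\label{hit2}
|G(gx)-b|\le2^{c-e}
\end{equation}
holds on the whole subcube. Only $O(2^{tL})$ vectors $x$ can occur. This is clear if $L=n$. Otherwise $L\ge e$, so (\ref{hit}) gives $|G(gx)|\le e+1\le2^L$; thus $x$ is active for $I$, and we apply (\ref{reg}) and (i). The ball of radius $2^{c-e}$ about $b$ lies in the ball of radius $c_02^n$ about the origin. So by (\ref{one}) the inequality (\ref{hit2}) holds on a proportion $O(2^{-tL-te})$ of $I$. Hence the discarded proportion of $I$ is
$$
\ll2^{-te}\,\#B_e\le e2^{-3e/2}\ll2^{-\kappa e}.
$$

In case 3) take $s'=0$. The discarded proportion of $I_0$ is $\ll2^{(\sigma-d^2)s}$. This completes the proof of (\ref{claim}).

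Now we show by induction, as in \cite{PS}, that $\vol A_s\ge(1-\varepsilon)\vol A_{s-1}$. Suppose that this holds at all earlier steps. By (\ref{eps}), in (\ref{claim}) we have $\vol A_{s'}\le2^{\kappa\nu/2}\vol A_{s-1}$. So the volume discarded at step $s$ is
$$
\ll\sum_{\nu\ge J}2^{-\kappa\nu/2}\,\vol A_{s-1}.
$$
We fix $J$ so large that this is at most $\varepsilon\,\vol A_{s-1}$. The induction is complete.

Thus the compact sets $A_s$ are non-empty and have a common point $g$. By rule 3) we have $g\notin Z$. Fix $i$, and let $z\in\Z^d\setminus\{0\}$ satisfy $|z|^\lambda\ge4|b_i|/c_0$. Write $z=\pm mx$ with $m\ge1$ and $x\in\cX_n$. Then $|m^{-\lambda}b_i|\le c_02^{n-1}$. Let $e$ be the least integer with $e\ge J+i$ and $2^e\ge m^\lambda$. Then $m^{-\lambda}b_i\in B_e$ and $2^e\le2^{J+i}m^\lambda$. Rule 2) at step $n+e$ gives
$$
|G(gz)-b_i|=m^\lambda|G(gx)-m^{-\lambda}b_i|>m^\lambda2^{-e}\ge2^{-J-i}.
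$$
For the finitely many remaining $z\neq0$ we have $G(gz)\ne b_i$, because $g\notin Z$. So $g\in\cG\cap I_0\subset Z$. This contradiction proves Theorem 2. $\Box$
\vskip+0.3cm

To obtain the Corollary, take $G(u)=|u|^{d/t-2}(Q_1(u),\dots,Q_t(u))$ and $B=\{0\}$.

To obtain Theorem 1, take $d=4$, $t=2$, $G=(Q_1,Q_2)$ and $B=\mathbb{Q}^2$. Every $g\in\cG$ has properties 1 and 2. If property 3 fails, then $Q_0\circ g^{-1}\in{\rm span}(Q_1,Q_2)$ for some non-zero rational form $Q_0$. For a fixed $Q_0$ this is an algebraic condition on $g$. It does not hold identically, because the orbit of $Q_0$ spans the ten-dimensional space of all quadratic forms. So property 3 fails on a set of dimension at most $15$, and Theorem 1 follows. $\Box$

\section{Fundamental Lemma: the proof}

Take $k_0\ge c$ so large that Lemma 4 holds for $n\ge k_0$, and that $2^{L^*+1}\le c_02^L$ for $L\ge k_0$. Let $I$ have depth $L\ge k_0$ with respect to $n$, and let $0\le j\le L^*$. Then Lemma 2 applies to $\psi_j$, and $u_{x,j}$ vanishes on $3I$ unless $x$ is active for $I$.

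\vskip+0.2cm
{\it The initial cube.} The cube $I_0$ has depth $n$. There are $O(2^{tn})$ vectors in $\cX_n$, and the sum in (ii) is zero. By (\ref{two}) and Lemma 3,
$$
\sum_{j=0}^{n^*}\av{P_{j,n}}{I_0}\ll n\delta_n\ll2^{-\beta n}.
$$
So (a) holds if $K$ is large. By Lemma 4 we may also require
\begin{equation}\label{K}
K\ge2^{tc}\Bigl(1+\sup_{n\ge k_0}\,\sup_{3I_0}f_{\cX_n,n^*}\Bigr).
\end{equation}
From now on $K$ is fixed.

Let $I,L,k$ be as in (b). Note that $2^{-\beta L}\le2^{-k}$ and $k/2\le k^*\le k+c\le L^*$. For $0\le j\le L^*$ put
$$
v_{x,j}=u_{x,j}-u_{x,L^*}.
$$

{\it Transversal pairs.} The function $\psi_j-\psi_{L^*}$ has integral zero and bounded $L^1$ norm, and it is supported in the ball of radius $2^{L^*+1}$. So (\ref{three}) and (i) give
\begin{equation}\label{far}
\begin{split}
\sum_{\varphi(x,y)>\delta_L}\bigl|\av{u_{x,j'}v_{y,j}}{I}\bigr|
&\ll2^{L^*-L}\delta_L^{-t-1}\ll2^{-tL/d+(t+1)L/(2d)}\\
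&\le2^{-L/(2d)}\le2^{-k}
\end{split}
\end{equation}
for all $0\le j,j'\le L^*$. Here we used $t\ge2$.

\vskip+0.2cm
{\it Fluctuations in a cap.} Let $S$ be a cap and $k^*\le j\le L^*$. We expand
$$
\av{(f_{S,j}-f_{S,L^*})^2}{I}=\sum_{x,y\in S}\av{v_{x,j}v_{y,j}}{I}
$$
and bound three parts of the sum from above. For $x=y$ we have $v_{x,j}^2\le2^{-tj}(u_{x,j}+u_{x,L^*})$. By (\ref{one}) and (i) these terms contribute $\ll2^{-tj}\le2^{-k}$. For $x\ne y$ with $\varphi(x,y)\le\delta_L$ we use
$$
v_{x,j}v_{y,j}\le u_{x,j}u_{y,j}+u_{x,L^*}u_{y,L^*}.
$$
By (iii) these terms contribute at most $2K2^{-k}$. The remaining terms contribute $O(2^{-k})$ by (\ref{far}). So the whole sum is $O(2^{-k})$.

Now we sum over $S\in\cS_k\subset\cS_L$ and use (\ref{caps}) and (ii). This gives
\begin{equation}\label{var}
\sum_{S\in\cS_k}\av{(f_{S,j}-f_{S,n^*})^2}{I}\ll2^{-k/2},\qquad k^*\le j\le L^*.
\end{equation}

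{\it Almost parallel pairs.} For $0\le j\le L^*$ write $P_{j,k}=P_{j,L}+R_j$, where $R_j$ is the sum of $u_{x,j}u_{y,j}$ over the pairs with $\delta_L<\varphi(x,y)\le\delta_k$. From (\ref{far}) and the identity
$$
u_{x,j}u_{y,j}-u_{x,L^*}u_{y,L^*}=u_{x,j}v_{y,j}+u_{y,L^*}v_{x,j}
$$
we get $\av{R_j}{I}=\av{R_{L^*}}{I}+O(2^{-k})$. Each pair in $R_{L^*}$ lies in a common cap of order $\lfloor2\beta k\rfloor$. Summing over the caps of this order, we obtain
$$
R_{L^*}\le\sum_Sf_{S,L^*}^2\le2\sum_S(f_{S,L^*}-f_{S,n^*})^2+2\sum_Sf_{S,n^*}^2 .
$$
So $\av{R_{L^*}}{I}\ll2^{-k}+\delta_k\ll2^{-2\beta k}$, by (ii) and Lemma 4. Together with (iii) this shows that
\begin{equation}\label{pairs}
\sum_{j=0}^{k^*}\av{P_{j,k}}{I}\ll k2^{-2\beta k}.
\end{equation}

{\it Choice of the subcubes.} Consider the non-negative function
$$
\Phi=\sum_{S\in\cS_k}(f_{S,k^*}-f_{S,n^*})^2+\sum_{j=0}^{k^*}P_{j,k}+(f_{\cX_n,k+c}-f_{\cX_n,n^*})^2 .
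$$
By (\ref{var}) and (\ref{pairs}) we have $\av{\Phi}{I}\ll k2^{-2\beta k}$. So by (\ref{markov}) the inequality $\av{\Phi}{I'}\le2^{-\beta k}$ holds for all but a proportion $O(k2^{-\beta k})$ of the subcubes $I'\subset I$ of depth $k$.

Let $I'$ satisfy this inequality. Then (ii) and (iii) hold for $I'$. Since $w_{I'}=1$ on $I'$, there is also a point $g\in I'$ with
$$
f_{\cX_n,k+c}(g)\le1+f_{\cX_n,n^*}(g).
$$
If $x$ is active for $I'$, then $|G(gx)|\le2^{k+c}$ by (\ref{lip}), and so $u_{x,k+c}(g)=2^{-t(k+c)}$. By (\ref{K}) the number of active vectors is therefore at most
$$
2^{t(k+c)}f_{\cX_n,k+c}(g)\le K2^{tk}.
$$
Hence $I'$ satisfies (i) as well, and it is $n$-regular. $\Box$

\begin{thebibliography}{9}

\bibitem{Co}
A. C\'ordoba,\, {\it The Kakeya maximal function and the spherical summation multipliers},\, Amer. J. Math. {\bf 99}, 1--22 (1977).

\bibitem{Go}
A. Gorodnik,\, {\it On an Oppenheim-type conjecture for systems of quadratic forms},\, Israel J. Math. {\bf 140}, 125--144 (2004). Statements are numbered as in arXiv:math/0310230.

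\bibitem{GSW}
L. Guth, N. Solomon, H. Wang,\, {\it Incidence estimates for well spaced tubes},\, Geom. Funct. Anal. {\bf 29}, 1844--1863 (2019).

\bibitem{KM}
D.Y. Kleinbock, G.A. Margulis,\, {\it Bounded orbits of nonquasiunipotent flows on homogeneous spaces},\, Amer. Math. Soc. Transl. Ser. 2 {\bf 171}, 141--172 (1996).

\bibitem{Ma}
G.A. Margulis,\, {\it Discrete subgroups and ergodic theory}, in ``Number theory, trace formulas and discrete groups'' (Oslo, 1987), Academic Press, 377--398 (1989).

\bibitem{Mu}
W. M\"uller,\, {\it Systems of quadratic Diophantine inequalities},\, J. Th\'eor. Nombres Bordeaux {\bf 17}, 217--236 (2005).

\bibitem{PS}
Y. Peres, W. Schlag,\, {\it Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation},\, Bull. London Math. Soc. {\bf 42}, 295--300 (2010).

\bibitem{S60}
W.M. Schmidt,\, {\it A metrical theorem in geometry of numbers},\, Trans. Amer. Math. Soc. {\bf 95}, 516--529 (1960).

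\bibitem{S68}
W.M. Schmidt,\, {\it Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height},\, Duke Math. J. {\bf 35}, 327--339 (1968).

\end{thebibliography}
\end{document}
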